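\documentclass[a4paper, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\coker}{coker}
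\DeclareMathOperator{\Nm}{N}

\title{Cyclotomic extensions generated by their units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any number field. We prove that, for almost all positive integers $N$, the ring of integers of $K(\zeta_N)$ is generated by its units, and in fact by $\zeta_N$ and two further units. We also give the criterion asked for by Jarden and Narkiewicz for all algebraic fields that contain the maximal real Abelian extension of $\Q$: we decide exactly which of them have a ring of integers generated by units.

Both results rest on a capitulation theorem for ray classes of totally imaginary fields.
\end{abstract}

\maketitle

\section{Introduction}
A ring of algebraic integers is generated by its units precisely when each of its elements is a sum of units. The study of this property goes back to Jacobson \cite{Jacobson}, who considered sums of distinct units. Belcher \cite{Belcher1} found all quadratic fields that have it. Pure cubic and complex pure quartic fields were treated in \cite{TZ} and \cite{FTZ}.

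Jarden and Narkiewicz \cite{JN} showed that in a number field no bounded number of units suffices to represent all integers, and they posed three problems. The third is a counting problem, for which we refer to \cite{FWZ}. The first two are the following.
\begin{enumerate}[A.]
\item Characterise the algebraic extensions of $\Q$ whose ring of integers is generated by units.
\item Decide whether every number field lies in a number field with this property.
\end{enumerate}

Frei \cite{Frei} solved Problem B. To a given field $K$ he adjoins units that are roots of quadratic polynomials, and he finds these polynomials by sieving for squarefree discriminants. The resulting field is made for the purpose. If $K$ is Abelian over $\Q$, the Kronecker--Weber theorem gives a more satisfying answer: it is enough to adjoin a root of unity $\zeta_N=e^{2\pi i/N}$. Our first result says that this is true for every number field, and that almost any root of unity will do.

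\begin{theorem}\label{cyclotomic}
Let $K$ be a number field. For all positive integers $N$ outside a set of natural density zero, the ring of integers of $K(\zeta_N)$ is generated by its units. More precisely, it equals $\Z[\zeta_N,u,v]$ for two of its units $u$, $v$.
\end{theorem}

The exceptional set can be infinite. If $2$ splits completely in $K\neq\Q$, then the ring of integers of every field $K(\zeta_{2^k})$ has the quotient $\mathbb{F}_2\times\mathbb{F}_2$, which is not generated by its units.

Theorem \ref{cyclotomic} also yields Jacobson's original property. By \cite{Belcher2}, if $2$ is a sum of two distinct units of a number field, then every sum of units of that field is a sum of distinct units. Now $2=(1+\zeta_N)+(1-\zeta_N)$, and both summands are units once $N$ has two distinct odd prime factors. Hence, for almost all $N$, every integer of $K(\zeta_N)$ is a sum of distinct units.

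Much less is known about Problem A. The criteria mentioned above concern fields of unit rank at most one, and the survey \cite{BFT} singles out criteria in higher rank as an important direction. For infinite extensions, \cite{JN} provides examples, among them the maximal Abelian extension of $\Q$. Our second result solves Problem A for all fields containing
\[\A:=\Q(\zeta_N+\zeta_N^{-1}\mid N\geq1)\text.\]
A \emph{CM field} is a totally imaginary quadratic extension of a totally real field, of finite or infinite degree over $\Q$.

\begin{theorem}\label{criterion}
Let $\Omega$ be an algebraic extension of $\A$, and let $\Omega_0$ be its largest subfield that is totally real or CM. The ring of integers of $\Omega$ fails to be generated by its units if and only if $\Omega_0$ is a CM field not containing $\sqrt{-1}$ and one of the following holds:
\begin{enumerate}[(1)]
\item $\Omega=\Omega_0$.
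\item There is a prime number $p$ such that
\begin{enumerate}[(a)]
\item the degree of every finite subextension of $\Omega|\Omega_0$ is a power of $p$,
\item $\Omega_0$ has a pair of complex conjugate primes $\fp\neq\overline{\fp}$ above $p$, each of which lies under only one prime of $\Omega$, and
\item $p=2$, or all units of $\Omega_0$ are real.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the units generate the ring of integers of every algebraic extension of $\A$ that has a real embedding. The same holds for every algebraic field containing all roots of unity, such as the maximal Abelian extension of any number field. Case (2) does occur outside case (1); an example is given at the end of Section \ref{section_criterion}. Problem A for arbitrary number fields remains open.

For a general field $K$ there is no known analogue of the cyclotomic units, and we do not construct our units explicitly. They come from a capitulation theorem, which is stated in the next section. Our proof gives no bound for the least admissible $N$ in Theorem \ref{cyclotomic}.

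\section{Notation and auxiliary results}
All algebraic extensions of $\Q$ are taken inside $\C$. For such a field $\Omega$, we write $\O_\Omega$ for its ring of integers and $\O_\Omega^U$ for the subring generated by the units. A \emph{prime} of $\Omega$ is a maximal ideal of $\O_\Omega$. A \emph{complex conjugation} of a Galois extension of $\Q$ is any conjugate of $x\mapsto\overline{x}$ in the Galois group. The fields that are totally real or CM are exactly the subfields of $\Q^{\mathrm{tr}}(\sqrt{-1})$, where $\Q^{\mathrm{tr}}$ is the field of all totally real numbers.

Let $K$ be a number field with discriminant $d_K$. Ideals are non-zero and may be fractional. For a positive integer $m$, let $\Cl_m(K)$ be the group of ideals prime to $m$, modulo the principal ideals generated by elements $\gamma\equiv1\bmod m$. For fields of infinite degree, ideal groups and ray class groups are understood as direct limits.

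We use the following three facts.
\begin{enumerate}[(F1)]
\item If $N$ is prime to $d_K$, then $\O_{K(\zeta_N)}=\O_K\otimes\Z[\zeta_N]$.
\item A proper subfield of $K$ has smaller unit rank than $K$, unless $K$ is CM and the subfield is its maximal real subfield. A group is not a finite union of subgroups of infinite index. Hence $K$ is generated by a unit over any totally imaginary subfield, and also over $\Q$ if $K$ is not CM.
\item Let $\Sigma$ be a finite subset of $\Fp$. If $\ell$ is a large enough prime, then no ring homomorphism to $\Fp$ maps $\zeta_\ell+\zeta_\ell^{-1}$ into $\Sigma$. Indeed, only finitely many $\xi\in\Fp^*$ satisfy $\xi+\xi^{-1}\in\Sigma$.
\end{enumerate}

Capitulation in cyclotomic extensions was studied by Gras \cite{Gras}, Kurihara \cite{Kurihara} and Bosca \cite{Bosca}. Jaulent extended their results to ray classes with a squarefree modulus. Over the base field $\Q$, his theorem reads as follows.

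\begin{theorem}[{\cite[Th\'eor\`eme B]{Jaulent}}]\label{jaulent}
Let $K$ be a totally real number field and $T$ a finite set of prime numbers. There is a real Abelian number field $F$ such that every ideal of $K$ prime to $T$ is generated in $KF$ by an element congruent to $1$ modulo all primes above $T$.
\end{theorem}

We need a version for totally imaginary fields and arbitrary moduli, with some control over the roots of unity that are used. Call a set $\cP$ of prime numbers \emph{rich} if, for every finite Galois extension of $\Q$, every conjugacy class of the Galois group is the Frobenius class of infinitely many primes in $\cP$. A rich set stays rich when finitely many primes are removed.

\begin{theorem}\label{capitulation}
Let $K$ be a totally imaginary number field that is Galois over $\Q$, let $c$ be a complex conjugation of $K$, and let $\cP$ be a rich set of primes. Let $m$ be a positive integer and $\fa$ an ideal of $K$ prime to $m$. Then there is a product $N$ of distinct primes from $\cP$ such that $\fa\cdot c(\fa)$ is trivial in $\Cl_m(K(\zeta_N))$.

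In particular, if $\beta\in\O_K$ is prime to $m$, then $\beta\cdot c(\beta)$ is congruent modulo $m$ to a unit of such a field $K(\zeta_N)$.
\end{theorem}

For the last statement, write $(\beta\cdot c(\beta))=(\gamma)$ with $\gamma\equiv1\bmod m$, and take the unit $\beta\cdot c(\beta)/\gamma$. For Theorem \ref{cyclotomic}, we use Theorem \ref{capitulation} through the following consequence.

\begin{proposition}\label{generators}
Let $K$ be a number field and $\cP$ a rich set of primes. Then there are a product $N_0$ of distinct primes from $\cP$ and units $u$, $v$ of $K(\zeta_{N_0})$ such that $\O_K\subseteq\Z[\zeta_{N_0},u,v]$.
\end{proposition}

As in \cite{Frei}, we first arrange that the units generate an order, so that only finitely many primes remain to be considered. At these primes, being a generator is a congruence condition, and Theorem \ref{capitulation} provides a unit that satisfies it. Theorem \ref{cyclotomic} follows because the prime divisors of a random profinite integer form a rich set.

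\section{Proof of Theorem \ref{capitulation}}
We start from the idea used in \cite{Bosca} and \cite{Jaulent}. In a cyclic extension of large degree $q^n$, a totally ramified prime is the $q^n$-th power of an invariant ideal. If the order of the class of that ideal is bounded independently of $n$, then the $q$-part of the class of the prime capitulates.

For totally real fields, the units suffice to bound the number of all invariant classes. For totally imaginary fields they do not. One is then led to a matrix of norm residue symbols of R\'edei type. It involves the symbols of a prime at its own conjugates, which are analogous to the spins of \cite{FIMR} and which Chebotarev's theorem does not let us prescribe. We get around them by adding further primes, whose characters enter with $q$-adically small weights. The unknown symbols then appear only in terms of second order. A different use of additional primes against a similar difficulty occurs in \cite{KLR}. To pass to the limit in $n$, we use sequences of primes along an ultrafilter, as Sweeting does in \cite{Sweeting}.

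\subsection{Auxiliary primes}\label{section_auxiliary}
Put $K_\cP:=K(\zeta_\ell\mid\ell\in\cP)$ and fix a prime number $q$. It is enough to show that the order of the class of $\fa\cdot c(\fa)$ in $\Cl_m(K_\cP)$ is prime to $q$. We may assume that $m\geq3$, and that $\fa$ is integral and prime to $q$. We may also assume that
\begin{equation}\label{compatible}
\text{the Artin symbol of $\fa$ is trivial on $K(m)\cap K(\zeta_{q^n})$ for all $n$,}
\end{equation}
where $K(m)$ is the ray class field modulo $m$. To see this, let $\fq$ be a prime of $K$ above $q$. Choose $k\geq 1$ such that every element of $1+q^k\Z_q$ is the norm of a unit $\equiv1\bmod m$ of $K_\fq$. Take $\ell\in\cP$ with $\ell\nmid qmd_K$ and $\ell\equiv1\bmod\varphi(q^k)$, and replace $K$ by $K(\zeta_\ell)$. This extension is unramified at $\fq$, so the same $k$ works for the new field. The absolute norm of $\fa$ is now $\equiv1\bmod q^k$. Hence the Artin symbol of $\fa$ acts on all $\zeta_{q^n}$ like that of a local unit $\equiv1\bmod m$, and the latter is trivial on $K(m)$.

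Let $G:=\Gal(K|\Q)$ and $\Lambda:=\Q_q[G]$, and write $\aug$ for the augmentation of a group ring. Let $h:=|\Cl_m(K)|$, and let $E$ be the group of units $\equiv1\bmod m$. It is torsion-free. By the unit theorem of Dirichlet and Herbrand,
\begin{equation}\label{herbrand}
(E\otimes\Q_q)\oplus\Q_q\simeq\Lambda(1+c)
\end{equation}
as $\Lambda$-modules.

Fix a non-principal ultrafilter on the positive integers. A statement holds for \emph{most} $n$ if it holds on a member of the ultrafilter. Every sequence $a_n\in\Z/q^n\Z$ has a \emph{limit} $a\in\Z_q$, characterised by the property that, for each $k$, we have $a_n\equiv a\bmod q^k$ for most $n$.

An \emph{auxiliary prime} $i$ consists of the following data for each $n\geq1$:
\begin{enumerate}[(1)]
\item a prime $\ell_{i,n}\in\cP$, not dividing $qm$, that splits completely in $K(\zeta_{q^n})$,
\item a prime $\fl_{i,n}$ of $K$ above $\ell_{i,n}$, and a generator $\pi_{i,n}\equiv1\bmod m$ of $\fl_{i,n}^h$,
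\item a surjective homomorphism $\chi_{i,n}:(\Z/\ell_{i,n}\Z)^*\to\Z/q^n\Z$.
\end{enumerate}
By \eqref{compatible} and the richness of $\cP$, there is an auxiliary prime $i_0$ such that all $\fl_{i_0,n}$ lie in the ray class of $\fa$.

The completion of $K$ at $\fl_{i,n}$ is $\Q_{\ell_{i,n}}$. We extend $\chi_{i,n}$ to its multiplicative group by $\chi_{i,n}(\ell_{i,n}):=0$, and define the $G$-homomorphism
\[\lambda_{i,n}:K^*\to(\Z/q^n\Z)[G],\qquad\beta\mapsto\sum_{g\in G}\chi_{i,n}(g^{-1}\beta)\,g\text.\]
Then $\aug\lambda_{i,n}(\beta)=\chi_{i,n}(\Nm_{K|\Q}\beta)$. Since norms from $K$ are positive,
\begin{equation}\label{augmentation}
\aug\lambda_{i,n}(E)=0\quad\text{and}\quad\aug\lambda_{i,n}(\pi_{j,n})=h\,\chi_{i,n}(\ell_{j,n})\text.
\end{equation}

A finite set $S$ of auxiliary primes is \emph{admissible} if, for each $n$, the primes $\ell_{i,n}$, $i\in S$, are distinct. For such a set we put, in additive notation,
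\[M_S:=E\oplus\bigoplus_{i\in S}\Z[G]e_i\quad\text{and}\quad U_S:=M_S\otimes\Q_q\text,\]
and we write $z_i$ for the $e_i$-coordinate of $z\in U_S$. Let $\iota_n:M_S\to K^*$ be the injective $G$-homomorphism that is the inclusion on $E$ and maps $e_i$ to $\pi_{i,n}$. For any auxiliary prime $j$, the limit of the maps $\lambda_{j,n}\circ\iota_n$ defines a $\Lambda$-linear map $\lambda_j:U_S\to\Lambda$. These maps are compatible with enlarging $S$.

The first lemma says that all symbols of a new auxiliary prime $j$ can be prescribed, apart from $\lambda_j(e_j)$.

\begin{lemma}\label{prescribe}
Let $S$ be admissible. Suppose that $A\in\Hom_\Lambda(U_S,\Lambda)$ and $(b_i)\in\Lambda^S$ are sufficiently close to $0$. Then there is an auxiliary prime $j\notin S$ such that $S\cup\{j\}$ is admissible, $\lambda_j|_{U_S}=A$, and $\lambda_i(e_j)=b_i$ for all $i\in S$. Each $\ell_{j,n}$ can be chosen arbitrarily large.
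\end{lemma}

\begin{proof}
Choose a power $\kappa$ of $q$ and $\tau_0\in\Gal(\overline{\Q}|K)$ such that $\tau_0(\zeta_{q^n})=\zeta_{q^n}^{1+\kappa}$ for all $n$. Put $d:=\kappa h[\O_K^*:E]$. For small enough data, we can write
\[A(z)=\kappa d\sum_{g\in G}f(g^{-1}z)\,g\quad\text{and}\quad b_i=\kappa h\,b_i'\text,\]
with $f\in\Hom(M_S,\Z_q)$ and $b_i'\in\Z_q[G]$.

Fix $n$ and let $K_n:=K(\zeta_{q^n})$. For $\tau\in\Gal(\overline{\Q}|K_n)$, define $k_\tau\in\Hom(M_S,\Z/q^n\Z)$ by the rule that $\tau$ multiplies the $q^n$-th roots of $\iota_n(z)$ by $\zeta_{q^n}^{k_\tau(z)}$. Then $k_{\tau_0\tau\tau_0^{-1}}=(1+\kappa)k_\tau$.

Suppose that all $k_\tau$ vanish at $z$, so $\iota_n(z)$ is a $q^n$-th power in $K_n$. The group $H^1(\Gal(K_n|K),\mu_{q^n})$ is killed by $\kappa$, as the central element $\tau_0$ acts on it both trivially and as $1+\kappa$. Hence $\iota_n(\kappa z)=\gamma^{q^n}$ with $\gamma\in K^*$. The element $\gamma$ is a unit outside the $\ell_{i,n}$, so $\gamma^{h[\O_K^*:E]}\in\iota_n(M_S)$. Thus $dz\in q^nM_S$. By duality, the group of all $k_\tau$ contains $d\cdot\Hom(M_S,\Z/q^n\Z)$.

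Let $m':=m\prod_{i\in S}\ell_{i,n}$. By the Chinese remainder theorem, there is some $\beta\in\O_K$ prime to $m'$ with $\beta\equiv1\bmod m$ and $\lambda_{i,n}(\beta)=b_i'\bmod q^n$ for all $i\in S$. The Artin symbol of $(\beta)$ on $K(m')$ lies in the group generated by the inertia groups above the $\ell_{i,n}$. These primes are unramified in $K_n$, so the symbol lifts to some $\tau_1\in\Gal(\overline{\Q}|K_n)$. Choose $\tau_2$ with $k_{\tau_2}=df-k_{\tau_1}$, and put
\[\tau:=\tau_1^\kappa\cdot\tau_0\tau_2\tau_0^{-1}\tau_2^{-1}\text.\]
Then $k_\tau=\kappa df$, and $\tau$ acts on $K(m')$ as the Artin symbol of $(\beta^\kappa)$.

The field generated by $K(m')$ and all $q^n$-th roots of elements of $\iota_n(M_S)$ is Galois over $\Q$. It has primes $\fL$ with Frobenius $\tau$ above arbitrarily large $\ell\in\cP$. Let $\ell_{j,n}:=\ell$ and $\fl_{j,n}:=\fL\cap K$. This ideal has a generator $\varpi\equiv\beta^\kappa\bmod m'$, and we put $\pi_{j,n}:=\varpi^h$. Define $\chi_{j,n}$ by
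\[t^{(\ell-1)/q^n}\equiv\zeta_{q^n}^{\chi_{j,n}(t)}\mod\fL\text.\]
Then $\chi_{j,n}\circ\iota_n=k_\tau$. Hence $\lambda_{j,n}\circ\iota_n\equiv A$ and $\lambda_{i,n}(\pi_{j,n})\equiv b_i$ modulo $q^n$.
\end{proof}

\subsection{Genus theory}
Let $V$ be the free $\Lambda$-module on symbols $[i]$, one for each auxiliary prime, and let $V^0$ be the $\Z_q[G]$-span of these symbols. For $w=\sum w_i[i]$ with all $w_i\in\Z[G]$, put
\[\fa_n(w):=\prod_i\fl_{i,n}^{\,w_i}\text.\]
Call $w\in V^0$ \emph{negligible} if the following holds for each $k$: for most $n$, there is some $w_n\equiv w\bmod q^kV^0$, with coefficients in $\Z[G]$, such that $\fa_n(w_n)$ is the $q^k$-th power of an ideal of $K_\cP$ that is trivial in $\Cl_m(K_\cP)$.

The negligible elements form a $\Z_q$-module. If $w\in V^0$ and $qw$ is negligible, then so is $w$. Indeed, apply the definition to $qw$ with $k+1$, and use that ideal groups are torsion-free. Hence, if $W$ denotes the $\Q_q$-span of the negligible elements, every element of $W\cap V^0$ is negligible. Our goal is to prove that
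\begin{equation}\label{goal}
(1+c)[i_0]\in W\text.
\end{equation}
This implies the theorem. Take $k$ such that $q^k$ kills the $q$-part of $\Cl_m(K)$. Then \eqref{goal} gives an ideal $\fb$ of $K$ such that $\fa\cdot c(\fa)\cdot\fb^{q^k}$ is trivial in $\Cl_m(K_\cP)$, and the class of $\fb^{q^k}$ has order prime to $q$.

A \emph{weighted set} is an admissible set $S$ together with powers $\alpha_i\geq1$ of $q$, for $i\in S$, at least one of which equals $1$. We attach to it the module
\[Y_S:=\Big\{y\in\Lambda^S\ \Big|\ \sum_{i\in S}\aug y_i=0\Big\}\]
and the $\Lambda$-linear map $R=R_S:U_S\to Y_S$ given by
\begin{equation}\label{redei}
R(z)_i:=\Big(\sum_{j\in S}\alpha_j\aug\lambda_j(e_i)\Big)z_i-\alpha_i\lambda_i(z)\text.
\end{equation}
The values lie in $Y_S$ by \eqref{augmentation}. The weighted set is \emph{regular} if $R$ is surjective. Since $\Lambda$ is semisimple and $\Lambda^S\simeq Y_S\oplus\Q_q$, we get from \eqref{herbrand} that
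\begin{equation}\label{kernel}
\ker R\simeq\Lambda(1+c)\oplus\coker R\text.
\end{equation}
For $z\in U_S$, write $[z]:=\sum_{i\in S}z_i[i]\in V$.

\begin{lemma}\label{genus}
If $S$ is a regular weighted set, then $[z]\in W$ for all $z\in\ker R$.
\end{lemma}

\begin{proof}
Put $a:=\max\alpha_i$ and $Y^0:=Y_S\cap\Z[G]^S$, and consider only $n$ with $q^n>a$. Define $R_n:M_S\to Y^0/q^nY^0$ by \eqref{redei}, with $\lambda_{j,n}\circ\iota_n$ in place of $\lambda_j$. The limit of the $R_n$ is $R$. As $R$ is surjective, there is some $t$ with $R(M_S\otimes\Z_q)\supseteq q^tY^0$. For most $n$ we have $R_n\equiv R\bmod q^{t+1}$, and then Nakayama's lemma gives
\begin{equation}\label{image}
R_n(M_S)\supseteq q^tY^0/q^nY^0\text.
\end{equation}

Let $L\subseteq K_\cP$ be the compositum of $K$ and the cyclic field belonging to the Dirichlet character $\sum_i\alpha_i\chi_{i,n}$. This character identifies $C:=\Gal(L|K)$ with $\Z/q^n\Z$. The inertia group at $g\fl_{i,n}$ is $\alpha_i\Z/q^n\Z$, and all other primes are unramified. By \eqref{augmentation} and the explicit reciprocity law for cyclotomic fields, the coefficient of $g$ in $R_n(z)_i$ is the norm residue symbol of $\iota_n(z)$ for $L|K$ at $g\fl_{i,n}$.

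For $z\in aM_S$, there is a unique ideal $\fA(z)$ of $L$ with $\fA(z)^{q^n}=(\iota_n(z))$. It is invariant under $C$, and its norm to $K$ is $(\iota_n(z))$. Consider the natural map from invariants to coinvariants,
\[\theta:\Cl_m(L)^C\to\Cl_m(L)_C\text.\]
Both groups have the same order, since $C$ is cyclic. Thus $|\ker\theta|=|\coker\theta|$. We are going to bound this number.

Let $L'|L$ be the class field belonging to $\Cl_m(L)_C$. The group $\Gal(L'|K)$ is a central extension of a cyclic group, so it is Abelian. Since $L'|L$ is unramified outside $m$, the inertia group of $L'|K$ at $g\fl_{i,n}$ maps isomorphically onto that of $L|K$. Let $J\subseteq(\Z/q^n\Z)[G]^S$ be the direct sum of these inertia groups, and let $\gamma:J\to\Gal(L'|K)$ be the sum of their embeddings.

At a prime dividing $m$, the extension $L|K$ is unramified. So every local unit $\equiv1\bmod m$ is the norm of such a unit from $L$, and has trivial symbol on $L'$. The fixed field of $\gamma(J)$ therefore lies in $K(m)$. Let $J_0\subseteq J$ be the subgroup of elements with coefficient sum $0$. It follows that $\gamma(J_0)=\gamma(J)\cap\Gal(L'|L)$ has index at most $h$ in $\Gal(L'|L)$.

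Represent $\fA(z)$ by an id\`ele $x$ of $L$ that is trivial at $m$ and at infinity. The Artin symbol of $x$ for $L'|L$ equals that of $\Nm_{L|K}(x)/\iota_n(z)$ for $L'|K$. The latter id\`ele is a unit at all finite primes and is $\equiv1\bmod m$. So its symbol is a sum of elements of the inertia groups at the $g\fl_{i,n}$. These elements can be computed in $C$, where local norms have trivial symbol. Identifying $\Cl_m(L)_C$ with $\Gal(L'|L)$, we get
\begin{equation}\label{artin}
\theta(\fA(z))=-\gamma(R_n(z))\qquad\text{for all }z\in aM_S\text.
\end{equation}
By \eqref{image} and \eqref{artin}, we have $|\coker\theta|\leq h(aq^t)^{|G||S|}$ for most $n$. Hence there is a positive integer $e$, independent of $n$, that kills $\ker\theta$ for most $n$.

Now let $z\in\ker R$, where we may assume $z\in M_S\otimes\Z_q$, and let $k\geq1$. Choose $z'\in M_S$ with $z'\equiv z\bmod q^{k+t}$. For most $n$, the element $R_n(z')$ is divisible by $q^{k+t}$. By \eqref{image}, there is then some $z^{(n)}\in M_S$ with $z^{(n)}\equiv z\bmod q^k$ and $R_n(z^{(n)})=0$. By \eqref{artin}, the ideal $\fA(az^{(n)})^e$ is trivial in $\Cl_m(L)$. Its $q^n$-th power is $\fa_n(eah[z^{(n)}])$. Thus $eah[z]$ is negligible.
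\end{proof}

\subsection{Adding a prime of small weight}
Let $S$ be a weighted set, and let $j\notin S$ be such that $S\cup\{j\}$ is admissible. We call
\[A:=\lambda_j|_{U_S}\quad\text{and}\quad B:=(\alpha_i\lambda_i(e_j))_{i\in S}\in\Lambda^S\]
the \emph{data} of $j$ over $S$. By Lemma \ref{prescribe}, all sufficiently small data occur. Put
\[b:=\sum_{i\in S}\aug B_i,\qquad D_A(z):=(\aug A(e_i)\cdot z_i)_{i\in S},\qquad s:=\lambda_j(e_j)\text,\]
and assume that $b\neq0$. We have no control over $s$, except that $\aug s=0$.

Give $j$ the weight $\delta$, a high power of $q$. By \eqref{redei}, the map $R_{S\cup\{j\}}$ sends $z+ye_j$, for $z\in U_S$ and $y\in\Lambda$, to
\[\big(R(z)+\delta D_A(z)-yB,\ \ y(b-\delta s)-\delta A(z)\big)\in\Lambda^S\times\Lambda\text.\]
If $\delta$ is $q$-adically small, then $b-\delta s$ is invertible. The second component is then a surjective function of $y$, and it vanishes exactly for
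\[y=y_\delta(z):=\delta A(z)(b-\delta s)^{-1}\text.\]
Define $R_\delta:U_S\to Y_S$ by $R_\delta(z):=R(z)+\delta D_A(z)-y_\delta(z)B$. We obtain
\begin{equation}\label{eliminate}
\coker R_{S\cup\{j\}}\simeq\coker R_\delta,\qquad\ker R_{S\cup\{j\}}=\{z+y_\delta(z)e_j\mid z\in\ker R_\delta\}\text.
\end{equation}
As $\delta\to0$, with $j$ fixed,
\begin{equation}\label{expansion}
R_\delta=R+\delta\Phi+O(\delta^2),\quad\text{where}\quad\Phi(z):=D_A(z)-b^{-1}A(z)B\in Y_S\text.
\end{equation}
The map $\Phi$ does not depend on $s$.

\begin{lemma}\label{regular}
Every weighted set is contained in a regular one. The added primes $\ell_{j,n}$ can be chosen arbitrarily large.
\end{lemma}

\begin{proof}
Suppose that $\coker R\neq0$. It is enough to lower its dimension by adding one auxiliary prime. By \eqref{kernel}, some minimal left ideal of $\Lambda$ embeds in both $\ker R$ and $\coker R$. This ideal acts non-trivially on $\coker R$. By semisimplicity, there are thus $A\in\Hom_\Lambda(U_S,\Lambda)$, $z\in\ker R$ and $y\in Y_S$ with $A(z)y\notin R(U_S)$. We may scale $A$ and $y$ to be small.

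Choose a small $B$ with $b\neq0$. Replacing $B$ by $B+y$ leaves $b$ unchanged and changes $\Phi(z)$ by $-b^{-1}A(z)y$. So we may assume that $\Phi(z)\notin R(U_S)$. Let $j$ have the data $(A,B)$.

Choose $x_1,\ldots,x_r\in U_S$ such that the $R(x_l)$ form a $\Q_q$-basis of $R(U_S)$. By \eqref{expansion}, the vectors $R_\delta(x_1),\ldots,R_\delta(x_r)$, $\delta^{-1}R_\delta(z)$ tend to linearly independent vectors as $\delta\to0$. Hence $R_\delta$ has larger rank than $R$ for small $\delta$, and we conclude by \eqref{eliminate}.
\end{proof}

If $S$ is regular, Lemma \ref{genus} shows that there is a unique $\Q_q$-linear map
\[\omega_S:Y_S\to V/W\quad\text{with}\quad\omega_S(R(z))=[z]+W\quad\text{for all }z\in U_S\text.\]

\begin{lemma}\label{relation}
Let $S$ be regular, and let $j$ have data $(A,B)$ over $S$, with $b\neq0$. Then, for all $z\in\ker R$,
\[A(z)[j]+W=\omega_S\big(bD_A(z)-A(z)B\big)\text.\]
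\end{lemma}

\begin{proof}
Choose $z'\in U_S$ with $R(z')=-\Phi(z)$. Then $R_\delta(z+\delta z')=O(\delta^2)$. For small $\delta$, the restriction of $R_\delta$ to a fixed complement of $\ker R$ is an isomorphism onto $Y_S$, with bounded inverse. Hence $S\cup\{j\}$ is regular, and $\ker R_\delta$ contains an element $z_\delta=z+\delta z'+O(\delta^2)$. By \eqref{eliminate} and Lemma \ref{genus}, the space $W$ contains both $[z]$ and
\[[z_\delta]+y_\delta(z_\delta)[j]=[z]+\delta\big([z']+b^{-1}A(z)[j]\big)+O(\delta^2)\text.\]
All these vectors lie in a fixed finite-dimensional subspace of $V$, whose intersection with $W$ is closed. We subtract $[z]$, divide by $\delta$, and let $\delta\to0$. This gives $[z']+b^{-1}A(z)[j]\in W$, which is the claim.
\end{proof}

\subsection{End of the proof}
By Lemmas \ref{prescribe} and \ref{regular}, there are disjoint regular weighted sets $S$, $S'$ such that $i_0\in S$ and $S\cup S'$ is admissible. Consider $Z:=\ker R_S$ and $Z':=\ker R_{S'}$ as submodules of $U_{S\cup S'}$. By \eqref{kernel}, both are isomorphic to $\Lambda(1+c)$. By semisimplicity, there is an isomorphism $Z'\to Z$ that is the identity on $Z\cap Z'$. Hence there is some $A\in\Hom_\Lambda(U_{S\cup S'},\Lambda)$ with
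\[A(Z)=A(Z')=\Lambda(1+c)\text.\]
We scale $A$ to be small, and then choose $z\in Z$, $z'\in Z'$ with $A(z)=A(z')=1+c$.

Fix small $B\in\Lambda^S$ and $B'\in\Lambda^{S'}$ whose total augmentations $b$, $b'$ are not zero, and let $y\in Y_S$ be small. Lemma \ref{prescribe}, applied to $S\cup S'$, gives auxiliary primes $j_1$, $j_2$ with the following data. Over $S'$, both have the data $(A,B')$. Over $S$, they have the data $(A,B)$ and $(A,B+y)$, respectively.

Lemma \ref{relation} for $S'$ and $z'$ shows that $(1+c)[j_1]\equiv(1+c)[j_2]\bmod W$. The same lemma for $S$ and $z$ then yields
\[\omega_S((1+c)y)=0\text.\]
This holds for all small $y\in Y_S$, and so for all $y\in Y_S$. Taking $y=R_S(e_{i_0})$, we get
\[(1+c)[i_0]+W=\omega_S\big(R_S((1+c)e_{i_0})\big)=0\text.\]
This proves \eqref{goal}, and with it Theorem \ref{capitulation}.

\section{Proof of Proposition \ref{generators}}
Let $\tK\supseteq K$ be a totally imaginary number field that is Galois over $\Q$. We remove from $\cP$ all primes dividing $2d_{\tK}$, so that (F1) applies to $K$ and $\tK$.

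For a commutative ring $A$ and $x\in\O_K\otimes A$, let $I(x)\in A$ be the determinant of $1,x,\ldots,x^{[K:\Q]-1}$ with respect to a fixed $\Z$-basis of $\O_K$. If $I(x)$ is invertible, then $\O_K\otimes A=A[x]$. The module $\O_{\tK}$ is projective over $\O_K$, so the norm extends to a polynomial map $\O_{\tK}\otimes A\to\O_K\otimes A$. Put
\[P(w):=\Nm_{\tK|\Q}(w)\cdot I(\Nm_{\tK|K}(w))\text.\]
This is a polynomial with integer coefficients in the coordinates of $w$ with respect to a $\Z$-basis $\omega_1,\ldots,\omega_r$ of $\O_{\tK}$. The following lemma is a variant of Hensel's theorem that the index form $I$ is primitive.

\begin{lemma}\label{primitive}
The polynomial $P$ is not zero modulo any prime number $p$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}$ be the ring of Witt vectors of $\Fp$. Then $\O_K\otimes\mathcal{W}$ is a product of complete discrete valuation rings $\mathcal{W}_j$, with prime elements $\pi_j$, and
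\[\O_K\otimes\Fp=\prod_j\Fp[\pi_j]/(\pi_j^{e_j})\text.\]
An element $(a_j+b_j\pi_j+\cdots)_j$ generates this algebra if the $a_j$ are distinct and $b_j\neq0$ whenever $e_j>1$. A product of non-zero polynomials is not zero. So it is enough to show that none of the functions $a_j-a_{j'}$, for $j\neq j'$, and $b_j$, for $e_j>1$, vanishes on all norms from $\O_{\tK}\otimes\Fp$.

For $a_j-a_{j'}$, take the idempotent of the factor $\mathcal{W}_j$, which is its own norm. For $b_j$, note that the factors of $\O_{\tK}\otimes\mathcal{W}$ above $\mathcal{W}_j$ are totally ramified over it. Take $w$ to be a prime element in one of these factors and $1$ in all other factors. The $j$-th component of its norm is a prime element of $\mathcal{W}_j$.
\end{proof}

Choose $\ell_1\in\cP$. By (F2), there is a unit $u$ with $K(\zeta_{\ell_1})=\Q(\zeta_{\ell_1},u)$. Hence
\begin{equation}\label{order}
m\O_K\subseteq\Z[\zeta_{\ell_1},u]
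\end{equation}
for some positive integer $m$. Choose $\ell_2\in\cP$ not dividing $m$, write $\zeta:=\zeta_{\ell_2}$, and put
\[\beta:=\sum_{j=1}^r(s_j+t_j\zeta)\,\omega_j,\qquad\beta':=\sum_{j=1}^r(s_j+t_j\zeta^{-1})\,\overline{\omega_j}\text,\]
with indeterminates $s_j$, $t_j$. Let $Q:=P(\beta\beta')\in\Z[\zeta][s_1,\ldots,t_r]$.

Consider one of the finitely many homomorphisms $\Z[\zeta]\to\Fp$ with $p\mid m$. The images of $\zeta$ and $\zeta^{-1}$ are distinct. So, as the $s_j$, $t_j$ run through $\Fp$, the pair $(\beta,\beta')$ takes every value in $(\O_{\tK}\otimes\Fp)^2$. By Lemma \ref{primitive}, the image of $Q$ is not zero.

Replace the indeterminates by $T,T^D,T^{D^2},\ldots$, where $D>\deg Q$. The resulting polynomial in $T$ has the same non-zero coefficients as $Q$. By (F3), its value at $T=\zeta_{\ell_3}+\zeta_{\ell_3}^{-1}$ is prime to $m$ for any large enough $\ell_3\in\cP$. With this choice, the $s_j$, $t_j$ are real, so $\beta'=\overline{\beta}$. We have found $\beta\in\O_{\tK}[\zeta_{\ell_2\ell_3}]$ such that $P(\beta\overline{\beta})$ is prime to $m$. In particular, $\beta$ is prime to $m$.

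Apply Theorem \ref{capitulation} to $\tK(\zeta_{\ell_2\ell_3})$. We get a product $N_0$ of distinct primes from $\cP$, which we may take to be divisible by $\ell_1$, $\ell_2$ and $\ell_3$, and a unit $\varepsilon$ of $\O_{\tK}\otimes\Z[\zeta_{N_0}]$ with $\varepsilon\equiv\beta\overline{\beta}\bmod m$. Then $v:=\Nm_{\tK|K}(\varepsilon)$ is a unit of $\O_K\otimes\Z[\zeta_{N_0}]$, and $I(v)$ is invertible modulo $m$. With \eqref{order}, we conclude that
\[\O_K[\zeta_{N_0}]=\Z[\zeta_{N_0},v]+m\O_K[\zeta_{N_0}]\subseteq\Z[\zeta_{N_0},u,v]\text.\]

\section{Proof of Theorem \ref{cyclotomic}}
Let $\nu$ be a random element of $\widehat{\Z}=\prod_p\Z_p$, with respect to Haar measure. The events $\ell\mid\nu$ are independent and have probability $1/\ell$. There are countably many Frobenius classes, and the sum of $1/\ell$ over each of them diverges, by Chebotarev's theorem. By the Borel--Cantelli lemma, the set
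\[\cP_\nu:=\{\ell\text{ prime}\mid\ell\text{ divides }\nu\text{ but not }d_K\}\]
is almost surely rich. Moreover, all valuations $v_p(\nu)$ are almost surely finite.

Fix $\nu$ with these two properties. Put $N_1:=\prod_{p\mid d_K}p^{v_p(\nu)}$ and $K_1:=K(\zeta_{N_1})$. Let $N_0$, $u$, $v$ be given by Proposition \ref{generators} for $K_1$ and $\cP_\nu$. The conditions
\[N_0\mid N\quad\text{and}\quad v_p(N)=v_p(\nu)\text{ for all }p\mid d_K\]
define an open neighbourhood of $\nu$ in $\widehat{\Z}$. If $N$ is a positive integer in this neighbourhood, then $N/N_1$ is prime to $d_{K_1}$, and (F1) gives
\[\O_{K(\zeta_N)}=\O_{K_1}[\zeta_{N/N_1}]=\Z[\zeta_N,u,v]\text.\]

The union of all these neighbourhoods is an open set of measure $1$. For each $\epsilon>0$, it contains a finite union of residue classes of measure greater than $1-\epsilon$. Hence the positive integers that lie in it have natural density $1$.

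\section{Proof of Theorem \ref{criterion}}\label{section_criterion}
We begin with some remarks on $\A$. The number $\zeta_N+\zeta_N^{-1}$ is a unit if $N$ has two distinct odd prime factors, so $\O_\A^U=\O_\A$. Every homomorphism $\O_\A\to\Fp$ is surjective, because each element of $\Fp$ has the form $\xi+\xi^{-1}$. Hence a homomorphism $\O_\Omega\to\Fp$ is determined by its kernel and its restriction to $\O_\A$. Finally, if $\Omega$ contains one non-real root of unity, then it contains all roots of unity.

We use the following result of Tate, applied at each prime above $p$.

\begin{lemma}[{\cite[\S3.2, proof of Proposition 9]{Tate}}]\label{tate}
Let $L|F$ be an extension of number fields, and let $F_n$ be the $n$-th layer of the cyclotomic $\Z_p$-extension of $F$. Normalise all valuations above $p$ by $v(p)=1$. Then the valuations above $p$ of the different of $LF_n|F_n$ tend to $0$ as $n\to\infty$.
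\end{lemma}

\subsection{The obstructions}
Suppose that $\Omega_0$ is a CM field with $\sqrt{-1}\notin\Omega_0$. For a unit $\varepsilon$ of $\Omega_0$, the quotient $\overline{\varepsilon}/\varepsilon$ is a root of unity, so $\overline{\varepsilon}=\pm\varepsilon$.

In case (1), it follows that $x\equiv\overline{x}\bmod2$ for all $x\in\O_\Omega^U$. Let $L\subseteq\Omega$ be a CM number field with maximal real subfield $F$, and apply Lemma \ref{tate} with $p=2$. We have $LF_n\subseteq\Omega$, and the different of $LF_n|F_n$ is generated by the elements $x-\overline{x}$ with $x\in\O_{LF_n}$. For large $n$ it is not divisible by $2$. Thus $\O_\Omega^U\neq\O_\Omega$.

In case (2), choose homomorphisms $\phi_1,\phi_2:\O_\Omega\to\Fp$ such that $\phi_1$ vanishes on $\fp$ and $\phi_2(x)=\phi_1(\overline{x})$ for all $x\in\O_{\Omega_0}$. By (b), they are distinct, and each is the only extension of its restriction to $\O_{\Omega_0}$. Let $u$ be a unit of $\Omega$, of degree $d$ over $\Omega_0$, and let $\varepsilon$ be its norm from $\Omega_0(u)$ to $\Omega_0$. By the uniqueness just noted, $\phi_j$ maps the minimal polynomial of $u$ to $(T-\phi_j(u))^d$. Using (c), we get
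\[\phi_1(u)^d=\phi_1(\varepsilon)=\phi_1(\overline{\varepsilon})=\phi_2(u)^d\text.\]
By (a), it follows that $\phi_1(u)=\phi_2(u)$. So $\phi_1$ and $\phi_2$ agree on $\O_\Omega^U$, and again $\O_\Omega^U\neq\O_\Omega$.

\subsection{Finite extensions of $\A$}\label{section_finite}
In this subsection, $\Omega$ is a finite extension of $\A$ that is not CM. Let $\tK$ be a number field that is Galois over $\Q$ and contains $\zeta_{12}$ and a generator of $\Omega|\A$. Put
\[\tO:=\tK\A,\qquad K:=\tK\cap\Omega,\qquad F:=\tK\cap\A\text.\]
Then $\Omega=K\A$, the field $K$ is not CM, and $\tO$ contains all roots of unity. Restriction gives identifications
\[\Gamma:=\Gal(\tO|\A)=\Gal(\tK|F)\quad\text{and}\quad\Gamma_1:=\Gal(\tO|\Omega)=\Gal(\tK|K)\text.\]
All complex conjugations lie in $\Gamma$. We write $\Nm$ for the norm from $\tO$ to $\Omega$. We are free to enlarge $F$ inside $\A$, with the corresponding changes in $K$ and $\tK$.

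Let $H\subseteq\Gamma$ be the normal subgroup generated by all products of two complex conjugations. The fixed field $K_0$ of $\Gamma_1H$ in $\tK$ is the largest subfield of $K$ that is totally real or CM.

\begin{lemma}\label{charpoly}
If $w\in\O_{\tO}$ is fixed by a complex conjugation $c$, then all coefficients of the polynomial $\Nm(T+w)$ lie in $\O_\Omega^U$.
\end{lemma}

\begin{proof}
By (F2), there is a unit $u$ with $\Omega=\A(u)$. Its discriminant multiplies $\O_\Omega$ into $\O_\A[u]$. Hence $m\O_\Omega\subseteq\O_\Omega^U$ for some positive integer $m$.

Suppose first that $w$ is prime to $m$. We may assume that $w\in\tK$. Since $\zeta_{12}-c(\zeta_{12})$ is a unit, $\tK$ is unramified over the fixed field of $c$ at all finite primes. Thus $w\equiv\beta\cdot c(\beta)\bmod m$ for some $\beta\in\O_{\tK}$. By Theorem \ref{capitulation}, there is a unit $\varepsilon$ of $\tO$ with $\varepsilon\equiv w\bmod m$. So $\Nm(w)\in\Nm(\varepsilon)+m\O_\Omega\subseteq\O_\Omega^U$.

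In general, (F3) lets us choose successively $t_0,\ldots,t_{|\Gamma_1|}\in\O_\A$ such that all $t_j+w$ and all $t_j-t_l$, $j\neq l$, are prime to $m$. All values $\Nm(t_j+w)$ lie in $\O_\Omega^U$, and the Vandermonde determinant of the $t_j$ is invertible modulo $m$. The claim follows by interpolation.
\end{proof}

\begin{lemma}\label{radical}
Let $x\in\O_\Omega$ lie in all primes above $p$. Then $ax\in\O_\Omega^U$ for some integer $a$ prime to $p$.
\end{lemma}

\begin{proof}
We may assume that $x\in K$. Choose elements of $\O_{\tK}$ that form a basis over $\O_F$ after localising at $p$, and let $\delta\in\O_F$ be their discriminant. By Lemma \ref{tate}, we can enlarge $F$ so that $x/\delta^2$ is integral at all primes above $p$. It is thus enough to show that $\delta^2\O_K$ lies in the $\O_F$-algebra $\mathcal{R}:=\O_K\cap\O_\Omega^U$.

We extend scalars from $\O_F$ to the faithfully flat ring $\O:=\O_{\tK}$. The rule $y\otimes a\mapsto(a\cdot g(y))_{g\in\Gamma}$ embeds $\O_{\tK}\otimes\O$ in $\O^\Gamma$, and the image contains $\delta\O^\Gamma$. In the same way, $\O_K\otimes\O$ embeds in $\O^{\Gamma/\Gamma_1}$. Denote the standard basis vectors of these modules by $\mathbf{e}_g$ and $\mathbf{e}_{g\Gamma_1}$.

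Let $g\in\Gamma$, and let $c$ be a complex conjugation. Applying $1+c$ to the first tensor factor of $\delta\mathbf{e}_g$ shows that $w:=\delta(\mathbf{e}_g+\mathbf{e}_{gc})$ is an $\O$-linear combination of elements of $\O_{\tK}$ fixed by $c$. The two coefficients of $\Nm(T+w)$ that follow the leading one are a linear and a quadratic function of $w$. By Lemma \ref{charpoly} and polarisation, both lie in $\mathcal{R}\otimes\O$. The linear one is $\delta(\mathbf{e}_{g\Gamma_1}+\mathbf{e}_{gc\Gamma_1})$. If $c\in\Gamma_1$, the quadratic one is $\delta^2\mathbf{e}_{g\Gamma_1}$.

If $\Gamma_1$ contains no complex conjugation, then there are two of them with $c\Gamma_1\neq c'\Gamma_1$, as $K$ is not CM. The product of the two corresponding linear coefficients is again $\delta^2\mathbf{e}_{g\Gamma_1}$. In both cases, $\delta^2\O^{\Gamma/\Gamma_1}\subseteq\mathcal{R}\otimes\O$, and so $\delta^2\O_K\subseteq\mathcal{R}$.
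\end{proof}

\begin{lemma}\label{separation}
Let $\phi_1\neq\phi_2$ be homomorphisms $\O_\Omega\to\Fp$ that agree on $\O_\Omega^U$. Enlarge $F$ so that the primes $\fp_j:=\O_K\cap\ker\phi_j$ are distinct and all residue degrees of $\tK|F$ above $p$ are $1$. Then $K_0$ is a CM field, its primes below $\fp_1$ and $\fp_2$ are distinct and complex conjugate, both are totally ramified in $K$, and $[K:K_0]$ is a power of $p$.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of primes of $\tK$ above $\fp_j$, and let $\fP\in X_1$. Choose $\beta\in\O_{\tK}$ that has order $1$ at $\fP$ and is $\equiv1$ modulo all other primes above $p$. For each complex conjugation $c$, the element $\Nm(\beta\cdot c(\beta))$ lies in $\fp_1$, and it lies in $\O_\Omega^U$ by Lemma \ref{charpoly}. Hence it lies in $\fp_2$, which forces $c\fP\in X_2$.

By symmetry, every complex conjugation interchanges $X_1$ and $X_2$. Therefore $X_1$ and $X_2$ are orbits of $\Gamma_1H$, and this group contains no complex conjugation. This proves all claims but the last.

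Let $d:=[K:K_0]$, and let $\Delta$ be the inertia group of $\fP$ over $K_0$. It is also the decomposition group, and $[\Delta:\Delta\cap\Gamma_1]=d$. The tame character $\vartheta(\sigma):=\sigma(\beta)/\beta\bmod\fP$ of $\Delta$ has order equal to the prime-to-$p$ part of $|\Delta|$. For $\sigma\in\Delta$, the element $x:=\Nm(\sigma(\beta)/\beta)$ is prime to $p$, and
\[x\equiv\vartheta(\sigma)^{|\Delta|/d}\bmod\fP,\qquad x\equiv1\bmod\fp_2\text.\]

Write $(\beta)=\fP\fa$, and $\sigma=\sigma_1\eta$ with $\sigma_1\in\Gamma_1$ and $\eta\in H$. Then $(x)=\Nm(\eta(\fa)/\fa)$. By Theorem \ref{capitulation}, applying a complex conjugation to an ideal of $\tK$ prime to $p$ inverts its class in $\Cl_p(\tO)$. Hence $\eta(\fa)/\fa=(\gamma)$ for some $\gamma\in\tO$ with $\gamma\equiv1\bmod p$. So $x/\Nm(\gamma)$ is a unit of $\Omega$ congruent to $x$ modulo $p$. As $\phi_1$ and $\phi_2$ agree on this unit, we get $\vartheta(\sigma)^{|\Delta|/d}=1$. This holds for all $\sigma\in\Delta$, so $d$ is a power of $p$.
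\end{proof}

\subsection{End of the proof}
Let $\Omega$ be any algebraic extension of $\A$ with $\O_\Omega^U\neq\O_\Omega$. By Theorem \ref{cyclotomic}, the field $\Omega$ does not contain all roots of unity, so $\sqrt{-1}\notin\Omega$. If $\Omega$ is CM, we are in case (1). Otherwise $\Omega$ is a directed union of finite extensions of $\A$ that are not CM, and Subsection \ref{section_finite} applies to each of them.

We claim that, for some $p$, two distinct homomorphisms $\O_\Omega\to\Fp$ agree on $\O_\Omega^U$. Suppose not, and let $x\in\O_\Omega$ and $p$ be given. The set of homomorphisms $\O_\Omega\to\Fp$ is profinite. By compactness, there are units $u_1,\ldots,u_r$ such that any two homomorphisms agreeing on them also agree on $x$. Let $L:=\Q(x,u_1,\ldots,u_r)$, and let $\mathfrak{r}$ be the radical of $p\O_L$. The images of $\Z[u_1,\ldots,u_r]$ and $\Z[x,u_1,\ldots,u_r]$ in $\O_L/\mathfrak{r}$ are finite reduced $\mathbb{F}_p$-algebras with the same number of homomorphisms to $\Fp$, so they are equal. Thus $x\in\O_\Omega^U+\mathfrak{r}$. By Lemma \ref{radical}, the order of $x$ in the group $\O_\Omega/\O_\Omega^U$ is finite and prime to $p$. Since $p$ and $x$ were arbitrary, $\O_\Omega^U=\O_\Omega$, a contradiction.

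So let $\phi_1\neq\phi_2$ agree on $\O_\Omega^U$. The number fields $K$ to which Lemma \ref{separation} applies exhaust $\Omega$, and $K_0=K\cap\Omega_0$ for each of them. Hence $\Omega_0$ is a CM field, and (b) holds for $\fp:=\O_{\Omega_0}\cap\ker\phi_1$, with $\overline{\fp}=\O_{\Omega_0}\cap\ker\phi_2$.

Since $\Q^{\mathrm{tr}}(\sqrt{-1})$ is Galois over $\Q$, it is linearly disjoint from $K$ over $K_0$. Therefore $[K\Omega_0:\Omega_0]=[K:K_0]$ is a power of $p$, which gives (a).

Finally, $\phi_2(x)=\phi_1(\overline{x})$ on $\O_{\Omega_0}$, as both sides have the same kernel and agree on $\O_\A$. If $\varepsilon$ is a non-real unit of $\Omega_0$, then $\overline{\varepsilon}=-\varepsilon$, so $\phi_1(\varepsilon)=\phi_2(\varepsilon)=-\phi_1(\varepsilon)$ and $p=2$. This gives (c) and completes the proof of Theorem \ref{criterion}.

As an example of case (2), take $\theta:=\sqrt{-3-\sqrt3}$ and $\Omega:=\A(\theta,\sqrt[5]{5})$, so that $\Omega_0=\A(\theta)$. The $3$-adic valuations of $\theta$ equal $1/4$, whereas those of $\A^*$ lie in $\frac12\Z[\frac13]$. So $\Omega_0$ has no purely imaginary unit. Hence $\sqrt{-1}\notin\Omega_0$, and all units of $\Omega_0$ are real. The primes of $\A$ above $5$ are unramified in $\Omega_0$ and therefore split, and $T^5-5$ is irreducible over every Abelian extension of $\Q_5$. Thus (2) holds with $p=5$.

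\begin{thebibliography}{99}
\bibitem{BFT} F. Barroero, C. Frei, and R. F. Tichy. Additive unit representations in global fields -- a survey. arXiv:1102.0120.
\bibitem{Belcher1} P. Belcher. Integers expressible as sums of distinct units. \emph{Bull. London Math. Soc.}, 6:66--68, 1974.
\bibitem{Belcher2} P. Belcher. A test for integers being sums of distinct units applied to cubic fields. \emph{J. London Math. Soc. (2)}, 12:141--148, 1975/76.
\bibitem{Bosca} S. Bosca. Principalization of ideals in abelian extensions of number fields. With an appendix by G. Gras and J.-F. Jaulent. \emph{Int. J. Number Theory}, 5:527--539, 2009.
\bibitem{FTZ} A. Filipin, R. F. Tichy, and V. Ziegler. The additive unit structure of pure quartic complex fields. \emph{Funct. Approx. Comment. Math.}, 39:113--131, 2008.
\bibitem{Frei} C. Frei. On rings of integers generated by their units. \emph{Bull. London Math. Soc.}, 44:167--182, 2012.
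\bibitem{FWZ} C. Frei, M. Widmer, and V. Ziegler. Rational integers as sums of units -- the quadratic case. arXiv:2601.09517.
\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur, and K. Rubin. The spin of prime ideals. \emph{Invent. Math.}, 193:697--749, 2013.
\bibitem{Gras} G. Gras. Principalisation d'id\'eaux par extensions absolument ab\'eliennes. \emph{J. Number Theory}, 62:403--421, 1997.
\bibitem{Jacobson} B. Jacobson. Sums of distinct divisors and sums of distinct units. \emph{Proc. Amer. Math. Soc.}, 15:179--183, 1964.
\bibitem{JN} M. Jarden and W. Narkiewicz. On sums of units. \emph{Monatsh. Math.}, 150:327--332, 2007.
\bibitem{Jaulent} J.-F. Jaulent. Capitulation ab\'elienne des groupes de classes de rayons. arXiv:1801.07173.
\bibitem{KLR} C. Khare, M. Larsen, and R. Ramakrishna. Constructing semisimple $p$-adic Galois representations with prescribed properties. \emph{Amer. J. Math.}, 127:709--734, 2005.
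\bibitem{Kurihara} M. Kurihara. On the ideal class groups of the maximal real subfields of number fields with all roots of unity. \emph{J. Eur. Math. Soc.}, 1:35--49, 1999.
\bibitem{Sweeting} N. Sweeting. Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory. arXiv:2012.11771.
\bibitem{Tate} J. T. Tate. $p$-divisible groups. In \emph{Proceedings of a Conference on Local Fields (Driebergen, 1966)}, pages 158--183. Springer, Berlin, 1967.
\bibitem{TZ} R. F. Tichy and V. Ziegler. Units generating the ring of integers of complex cubic fields. \emph{Colloq. Math.}, 109:71--83, 2007.
\end{thebibliography}
\end{document}
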